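\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}
\title{Special values of Dirichlet series and finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$, $h$ and $g$ be complex polynomials in $p$ variables, the first
two satisfying Mahler's Hypothesis, and let $\zeta(s;f,g)$ be the
analytic continuation of
$$
\sum_{k\in\N_0^p} g(k)f(k)^{-s}\qquad(\re(s)\gg0).
$$
Friedman and Pereira used zeta integrals to prove that
$\deg(fh)\cdot\zeta(0;fh,g)=\deg(f)\cdot\zeta(0;f,g)+\deg(h)\cdot\zeta(0;h,g)$.
We give a short direct proof. A finite difference operator, independent
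of $f$, makes the series converge near $s=0$. One differentiation then
writes $\deg(f)\cdot\zeta(0;f,g)$ as a series which is linear in the
logarithm of the homogenization of $f$. The analytic continuation is
proved along the way, and no integral representation is used.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Our subject is the value at $s=0$ of the Dirichlet series
\begin{equation}\label{DefZeta}
\zeta(s;f,g):=\sum_{k\in\N_0^p} g(k)f(k)^{-s}\qquad\qquad(\re(s)\gg0),
\end{equation}
where $\N_0:=\{0,1,2,\dots\}$ and $f,g\in\C[x_1,\dots,x_p]$, with $f$
subject to a non-vanishing condition recalled below. We shall give a
short proof of the rule, due to Friedman and Pereira \cite{FP}, which
computes this value when $f$ is a product.

Such series are usually continued by comparing them with integrals, as
Mahler did \cite{Ma}. Another tradition starts from Euler's
observation that $(1-2^{1-s})\zeta(s)$ is given by a better series than
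$\zeta(s)$ itself (see \cite{So}). Allouche and Cohen \cite{AC}, and
Allouche, Mend\`es France and Peyri\`ere \cite{AMP}, continued
Dirichlet series with automatic coefficients by splitting the sum into
residue classes, and evaluated infinite products in this way. Li
\cite{Li} extended their method of continuation to elliptic polynomials
in several variables, using infinite binomial expansions and a
recursion from one half-plane to the next. For twisted series,
de Crisenoy and Essouabri \cite{CE} avoided integrals by shifting the
summation index. We too shall split the sum into residue classes, but
we arrange the outcome as one closed identity from which the value at
$s=0$ can be read off.

The Riemann zeta function already shows the whole method. Sorting the
positive integers modulo $2$ and modulo $4$ gives, for $\re(s)>1$,
$$
(1-2^s)(1-2^{s-1})\zeta(s)=\frac12\sum_{k=0}^\infty
\Big(\big(k+\tfrac14\big)^{-s}-2\big(k+\tfrac12\big)^{-s}
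+\big(k+\tfrac34\big)^{-s}\Big).
$$
The summand is a second difference, so the series converges for
$\re(s)>-1$, and each of its terms vanishes at $s=0$. Differentiating
there we obtain
$$
\zeta(0)\log2=\sum_{k=0}^\infty\Big(\log\big(k+\tfrac14\big)
-2\log\big(k+\tfrac12\big)+\log\big(k+\tfrac34\big)\Big).
$$
Thus $\zeta(0)$ appears as a sum of logarithms.\footnote{\ By Euler's
product for the cosine the sum is $\log\cos(\pi/4)$, in agreement with
$\zeta(0)=-\frac12$.}

For general $f$ and $g$ we pass to their homogenizations $F(x,t)$ and
$G(x,t)$. In \S2 we construct a difference operator $\Delta$ to take
the place of the second difference above, and in \S3 we find that
\begin{equation}\label{IntroFormula}
\deg(f)\cdot\zeta(0;f,g)=\frac1c\sum_{k\in\N_0^p}\Delta(G\log F)(k,1).
\end{equation}
Neither $\Delta$ nor the constant $c$ depends on $f$, so the right-hand
side visibly turns products into sums.

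The condition needed on $f$ is the one introduced in \cite{Ma}. Let
$f_{\mathrm{top}}$ be the homogeneous part of $f$ of highest degree.

\vskip.25cm\noindent{\bf Mahler's Hypothesis.} We have $\deg(f)\ge1$,
$f$ has no zero in $[0,\infty)^p$, and $f_{\mathrm{top}}$ has no zero
in $[0,\infty)^p\setminus\{0\}$.

\vskip.25cm\noindent The powers in \eqref{DefZeta} are then formed with
any continuous branch of $\log f$ on $[0,\infty)^p$. Mahler proved that
$\zeta(s;f,g)$ continues meromorphically and is regular at $s=0$. We
shall not assume this, as it comes out of the proof.

\begin{theorem}[Friedman--Pereira]\label{MainTheorem}
Suppose that $f_1,\dots,f_n\in\C[x_1,\dots,x_p]$ satisfy Mahler's
Hypothesis. Then, for every $g\in\C[x_1,\dots,x_p]$,
$$
\deg\Big(\prod_{j=1}^n f_j\Big)\cdot\zeta\Big(0;\prod_{j=1}^n f_j,g\Big)
=\sum_{j=1}^n\deg(f_j)\cdot\zeta(0;f_j,g).
$$
\end{theorem}

\begin{Coro}
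If moreover $\deg(f_1)=\cdots=\deg(f_n)$, then
$\zeta\big(0;\prod_j f_j,g\big)$ is the arithmetic mean of the
$\zeta(0;f_j,g)$.
\end{Coro}

\noindent The corollary goes back to Shintani \cite{Sh} for positive
$f_j$ of degree one and $g=1$, and to Eie and Chen \cite{EC} in higher
degree.\footnote{\ See \cite[\S1]{FP} for the hypotheses which have to
be added to the statement in \cite{EC}.}

The proof of Theorem \ref{MainTheorem} in \cite{FP} starts from
Mahler's continuation of both \eqref{DefZeta} and the corresponding
integral. It evaluates the integral at $s=0$ by a residue calculation,
shows that the special values depend polynomially on a shift of the
variables, and returns to the series by inverting a Raabe formula with
Bernoulli polynomials.\footnote{\ That route also relates the special
values of the series to those of the integral. Theorem
\ref{MainTheorem} does not require this relation, and we do not reprove
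it.} None of these steps is needed here. Their place is taken by the
few lines of algebra in Lemma \ref{Kill}, together with Taylor's
theorem.

Besides the splitting into residue classes, we borrow two ideas. One is
to explain the product rule by linearity in a logarithm. Friedman and
Pereira do this for zeta integrals \cite[\S3]{FP}, and the same
mechanism underlies Scott's residue determinant of an elliptic operator
\cite{Sc}. The other is to cancel successive error terms with a
polynomial in a halving operator. This is Richardson extrapolation, as
in Romberg's quadrature \cite{Ro}. Stone \cite{St} makes a comparable
use of the Ces\`aro operator to continue $\zeta(s)$. What appears to be
new is formula \eqref{IntroFormula}, and the proof of Theorem
\ref{MainTheorem} that it gives.

\section{Dirichlet series and finite differences}

\noindent Let $f$ satisfy Mahler's Hypothesis. Put $m:=\deg(f)$,
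$q:=\deg(g)$ (with $q:=0$ if $g=0$) and $d:=p+q$, and form the
homogeneous polynomials
$$
F(x,t):=t^mf(x/t),\qquad\qquad G(x,t):=t^qg(x/t).
$$
As $F(x,0)=f_{\mathrm{top}}(x)$, the two non-vanishing conditions on
$f$ say exactly that $F$ has no zero on the convex set
$$
\Omega:=[0,\infty)^{p+1}\setminus\{0\}.
$$
Hence the chosen branch of $\log f(x)=\log F(x,1)$ extends to a
continuous branch of $\log F$ on $\Omega$. It is smooth up to the
boundary, since near each point of $\Omega$ it agrees with an analytic
logarithm of $F$. For $y\in\Omega$ and $\lambda>0$ we have
$\log F(\lambda y)=m\log\lambda+\log F(y)$, because the difference of
the two sides is continuous in $\lambda$, lies in $2\pi i\Z$ and
vanishes at $\lambda=1$. Therefore
$$
H_s:=GF^{-s}\qquad\text{satisfies}\qquad
H_s(\lambda y)=\lambda^{q-ms}H_s(y).
$$
Any partial derivative $\partial H_s$ of order $\ell\ge0$ in $y$ is
then homogeneous of degree $q-ms-\ell$, and is continuous in $(s,y)$.
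Write $|\cdot|$ for the maximum norm. Since $\{y\in\Omega:|y|=1\}$ is
compact,
\begin{equation}\label{Bound}
\partial H_s(y)=O\big(|y|^{q-m\re(s)-\ell}\big)\qquad\qquad(y\in\Omega).
\end{equation}
Here and below, implied constants are uniform for $s$ in compact sets.
In particular, $\zeta(s;f,g)=\sum_kH_s(k,1)$ converges absolutely for
$\re(s)>d/m$.

For any function $H$ on $\Omega$, define
$$
UH(x,t):=2^{-p}\sum_{e\in\{0,1\}^p}H\Big(x+\frac t2\,e,\ \frac t2\Big).
$$
Our difference operator, which depends only on $p$ and $q$, is
\begin{equation}\label{DefDelta}
\Delta:=(1-U)(1-2U)(1-4U)\cdots(1-2^dU).
\end{equation}

\begin{Proposition}\label{Continuation}
The series of entire functions
$$
\Phi(s):=\sum_{k\in\N_0^p}\Delta H_s(k,1)
$$
converges absolutely and locally uniformly for $\re(s)>-1/m$. For
$\re(s)>d/m$ we have
\begin{equation}\label{Identity}
\Phi(s)=\zeta(s;f,g)\prod_{r=0}^d\big(1-2^{ms-r}\big).
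\end{equation}
Thus \eqref{Identity} continues $\zeta(s;f,g)$ meromorphically to
$\re(s)>-1/m$.
\end{Proposition}

\begin{proof}
Induction on $j\ge0$ gives
\begin{equation}\label{Iterate}
U^jH(k,1)=2^{-jp}\sum_{e\in\{0,\dots,2^j-1\}^p}
H\big(k+2^{-j}e,\ 2^{-j}\big).
\end{equation}
For $H=H_s$ the summand equals $2^{-j(q-ms)}H_s(2^jk+e,1)$, and as $k$
and $e$ vary, $2^jk+e$ runs once through $\N_0^p$. Hence
\begin{equation}\label{Eigen}
\sum_{k\in\N_0^p}U^jH_s(k,1)=\big(2^{ms-d}\big)^j\,\zeta(s;f,g)
\qquad\qquad(\re(s)>d/m).
\end{equation}
So summing over $k$ replaces $U$ by the number $2^{ms-d}$ in
\eqref{DefDelta}, which proves \eqref{Identity}. The convergence in the
larger half-plane comes from the following fact.

\begin{lemma}\label{Kill}
If $Q\in\C[x_1,\dots,x_p,t]$ has total degree at most $d$, then
$\Delta Q=0$.
\end{lemma}

\begin{proof}
For any polynomial $R$, the definition of $U$ shows that $UR$ is a
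polynomial of no larger degree, that $UR(x,0)=R(x,0)$, and that
$U(t^rR)=2^{-r}t^r\,UR$. Hence
$$
(1-2^rU)(t^rR)=t^r(R-UR)
$$
is divisible by $t^{r+1}$. Using this for $r=0,1,\dots,d$ in turn, we
see that $t^{d+1}$ divides $\Delta Q$. As $\Delta Q$ has degree at most
$d$, it is zero.
\end{proof}

Now take $k\in\N_0^p$, $k\ne0$. The unit cube
$C_k:=(k,0)+[0,1]^{p+1}$ lies in $\Omega$, and $|k|\le|y|\le2|k|$ for
$y\in C_k$. By \eqref{Iterate}, $\Delta H(k,1)$ is a finite linear
combination of values of $H$ on $C_k$, with coefficients depending only
on $p$ and $q$. Let $Q$ be the Taylor polynomial of order $d$ of $H_s$
at $(k,1)$. The Lemma, Taylor's theorem, and \eqref{Bound} with
$\ell=d+1$ give
\begin{equation}\label{Decay}
\Delta H_s(k,1)=\Delta(H_s-Q)(k,1)=O\big(|k|^{-p-1-m\re(s)}\big).
\end{equation}
The exponent is less than $-p$ when $\re(s)>-1/m$, and the Proposition
follows.
\end{proof}

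\section{Special values and the product rule}

\noindent It remains to differentiate \eqref{Identity} at $s=0$. We
keep the notation of \S2 and set
$$
c:=(\log2)\prod_{r=1}^d(1-2^{-r})>0.
$$

\begin{theorem}\label{Value}
If $f$ satisfies Mahler's Hypothesis, then $\zeta(s;f,g)$ is regular at
$s=0$ and
\begin{equation}\label{ValueFormula}
\deg(f)\cdot\zeta(0;f,g)=\frac1c\sum_{k\in\N_0^p}\Delta(G\log F)(k,1).
\end{equation}
The series converges absolutely and does not depend on the branch of
$\log F$.
\end{theorem}

\begin{proof}
Since $H_0=G$ has degree at most $d$, Lemma \ref{Kill} gives
$\Delta G=0$, and so $\Phi(0)=0$. The product in \eqref{Identity} has a
simple zero at $s=0$, coming from $r=0$, with derivative $-mc$. Hence
$\zeta(s;f,g)$ is regular at $s=0$ and
$$
-mc\,\zeta(0;f,g)=\Phi'(0)=-\sum_{k\in\N_0^p}\Delta(G\log F)(k,1).
$$
Termwise differentiation is justified by locally uniform convergence.
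The differentiated series converges absolutely by \eqref{Decay} and
Cauchy's estimate on the circle $|s|=\frac1{2m}$. Finally, a change of
branch adds to $G\log F$ a constant multiple of $G$, which $\Delta$
annihilates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Let $F_j$ be the homogenization of $f_j$. The homogenization of
$f:=\prod_jf_j$ is $F=\prod_jF_j$. It has no zero on $\Omega$, so $f$
satisfies Mahler's Hypothesis, and $\sum_j\log F_j$ is a continuous
branch of $\log F$. As $c$, $\Delta$ and $G$ are the same for $f$ and
for every $f_j$, Theorem \ref{Value} gives
\[
\deg(f)\,\zeta(0;f,g)
=\sum_{j=1}^n\frac1c\sum_{k\in\N_0^p}\Delta(G\log F_j)(k,1)
=\sum_{j=1}^n\deg(f_j)\,\zeta(0;f_j,g).\qedhere
\]
\end{proof}

We end with two by-products. First, for $N\in\N_0$ we have
$\zeta(s-N;f,g)=\zeta(s;f,gf^N)$. Applying Proposition
\ref{Continuation} and Theorem \ref{Value} with $gf^N$ in place of $g$
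therefore recovers Mahler's continuation of $\zeta(s;f,g)$ to all of
$\C$, and its regularity at $s=-N$.

Second, the same argument proves the product rule of \cite{FP} for the
zeta integral $Z(s;f,g):=\int_{[0,\infty)^p}g(x)f(x)^{-s}\,dx$. Replace
sums over $k$ by integrals over $x\in[0,\infty)^p$, and take
$UH(x,t):=H(x,t/2)$. Then \eqref{Eigen} follows from the substitution
$x\mapsto2^{-j}x$. The proofs of Lemma \ref{Kill}, of \eqref{Decay}
(now for $|x|\ge1$) and of Theorems \ref{Value} and \ref{MainTheorem}
are unchanged.

\begin{thebibliography}{99}

\bibitem{AC} J.-P. Allouche and H. Cohen, \emph{Dirichlet series and
curious infinite products}, Bull. London Math. Soc. \textbf{17} (1985),
531--538.

\bibitem{AMP} J.-P. Allouche, M. Mend\`es France and J. Peyri\`ere,
\emph{Automatic Dirichlet series}, J. Number Theory \textbf{81} (2000),
359--373.

\bibitem{CE} M. de Crisenoy and D. Essouabri, \emph{Relations between
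values at $T$-tuples of negative integers of twisted multivariable zeta
series associated to polynomials of several variables}, J. Math. Soc.
Japan \textbf{60} (2008), 1--16.

\bibitem{EC} M. Eie and K.-W. Chen, \emph{A theorem on zeta functions
associated with polynomials}, Trans. Amer. Math. Soc. \textbf{351}
(1999), 3217--3228.

\bibitem{FP} E. Friedman and A. Pereira, \emph{Special values of
Dirichlet series and zeta integrals}, Int. J. Number Theory \textbf{8}
(2012), 697--714; arXiv:1105.2603.

\bibitem{Li} S. Li, \emph{Generalized Dirichlet series of $n$ variables
associated with automatic sequences}, arXiv:1701.08603.

\bibitem{Ma} K. Mahler, \emph{\"Uber einen Satz von Mellin}, Math. Ann.
\textbf{100} (1928), 384--398.

\bibitem{Ro} W. Romberg, \emph{Vereinfachte numerische Integration},
Norske Vid. Selsk. Forh. (Trondheim) \textbf{28} (1955), 30--36.

\bibitem{Sc} S. Scott, \emph{The residue determinant}, Comm. Partial
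Differential Equations \textbf{30} (2005), 483--507;
arXiv:math/0406268.

\bibitem{Sh} T. Shintani, \emph{On values at $s=1$ of certain $L$
functions of totally real algebraic number fields}, in: Algebraic
Number Theory (Kyoto, 1976), Japan Soc. Promotion Sci., Tokyo, 1977,
201--212.

\bibitem{So} J. Sondow, \emph{Analytic continuation of Riemann's zeta
function and values at negative integers via Euler's transformation of
series}, Proc. Amer. Math. Soc. \textbf{120} (1994), 421--424.

\bibitem{St} R. Stone, \emph{Operators and divergent series}, Pacific
J. Math. \textbf{217} (2004), no.~2.

\end{thebibliography}
\end{document}
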